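\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}

\title[The evolution law of the CMC center of mass]{A short proof of the evolution law\\ of the CMC center of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nerz showed that the large constant mean curvature (CMC) spheres of an asymptotically Schwarzschildean time-slice move with velocity momentum over mass, and that the coordinate CMC and ADM centers of mass agree. We give a short proof of both results under the same decay assumptions. After rescaling, the CMC equation is a small perturbation of an explicit invertible linear equation on the unit sphere. Its first moment locates the leaf, and the first moment of its time derivative gives the velocity. We obtain Nerz's error estimate for the velocity for all decay rates for which it is true. For the remaining rates, we give a counterexample and prove the sharp estimate.
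\end{abstract}

\maketitle

\section{Introduction and general remarks}

In Newtonian gravity, an isolated system of mass $m>0$ and linear momentum $P$ has a center of mass $z$ which obeys
\[
 \partial_t z=\frac Pm .
\]
In general relativity, $m$ and $P$ are given by the integrals of Arnowitt-Deser-Misner (ADM) \cite{ADM}. For $z$ there are several candidates, and this law is a basic test for each of them.

One candidate is a flux integral, which we call the \emph{coordinate ADM center of mass}, see Regge-Teitelboim \cite{RT} and Beig-\'O~Murchadha \cite{BO}. A second one is due to Huisken-Yau \cite{HY}. They foliated a neighborhood of infinity by spheres $\Sigma_\sigma$ of constant mean curvature (CMC) and took the limit of the Euclidean centers $z_\sigma$ of the leaves. This limit is the \emph{coordinate CMC center of mass}; it need not exist \cite{CN}. The foliation was constructed independently by Ye \cite{Ye}, and under weaker assumptions by Metzger \cite{Met}, Huang \cite{Hua10}, Eichmair-Metzger \cite{EM}, and Nerz \cite{Ner15}. For a third candidate and its evolution, see Chen-Wang-Yau \cite{CWY}.

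The evolution law for the CMC foliation is the main result of Nerz \cite{Ner13}. His proof starts from Metzger's curvature estimates and the rigidity theorem of De~Lellis-M\"uller. It centers the leaves by a continuity argument in an artificial spacetime, estimates the small eigenvalues of the stability operator, and compares their eigenfunctions with the components of the normal. Cederbaum-Sakovich \cite{CS} built on these techniques to prove the law for surfaces of constant spacetime mean curvature in asymptotically flat data whose second fundamental form is $K=O(r^{-2})$. According to the survey \cite{CM}, they also repaired some gaps in \cite{Ner13}, and forthcoming work of Senthil Velu removes their assumption on $K$. Eichmair-Koerber \cite{EK} used a Lyapunov-Schmidt reduction to give short proofs of the existence of the foliation and, under parity conditions, of the equality of the two centers. They assume decay of three derivatives of the metric.

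We work under the assumptions of \cite{Ner13}: the metric is Schwarzschildean up to $O(r^{-1-\ve})$ with two derivatives, and $K=O(r^{-1-\delta})$ with one derivative. The ADM momentum may then diverge, so it is replaced by an integral $P_\sigma$ over the leaf. We prove the evolution law in the same three versions as \cite{Ner13}.

\begin{description}
\item[for the leaves] In a temporal foliation of a spacetime (Theorem~\ref{evolution}),
\begin{equation}\label{main}
 \Big|\partial_t z_\sigma-\frac{P_\sigma}m\Big|\le C\big(\sigma^{-\min\{\ve,\delta\}}+\sigma^{-\ve}|P_\sigma|\big).
\end{equation}
\item[for the center] If the momentum density decays fast enough, then the coordinate CMC center of mass moves with velocity $P/m$ (Corollary~\ref{center}).
\item[for initial data] The analogue of \eqref{main} holds for a single initial data set (Theorem~\ref{instant}).
\end{description}
We also prove the second result of \cite{Ner13}: each of the two coordinate centers exists exactly when the other does, and then they are equal (Corollary~\ref{equal}).

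In \cite[Thms.~4.1 and~4.6]{Ner13}, the estimate \eqref{main} is stated without its last term. That term is dominated by the first one if $\ve\ge1$ or $\delta\ge1$, or if $P_\sigma$ is bounded, so in these cases we obtain the stated estimate. For every pair $\ve,\delta<1$, the stated estimate is false and \eqref{main} is sharp (Example~\ref{sharp}). We do not treat the extension to general asymptotically flat data indicated in \cite[Rem.~1.1]{Ner13}.

The proof rests on one expansion. Write a surface as $\sigma\xi+(\sigma+v(\omega))\,\omega$, where $\omega\in\Sph$, $\xi\in\R^3$, and $v$ is orthogonal to the coordinate functions. Multiplied by $\sigma^2$, the CMC equation becomes
\[
 6m\,\xi\cdot\omega-(\Delta+2)v+\text{small}=0 .
\]
The linear part is invertible and independent of $\sigma$. The contraction principle therefore yields the leaf, its centering, and its smooth dependence on time. Differentiating in time and integrating against $\omega$ gives \eqref{main}. No a priori curvature estimates, continuity argument, or spectral analysis on the leaves are needed.

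This scaling and this linear operator are due to Ye \cite[\S1]{Ye}, who used them to construct the foliation when $\ve=1$ and four derivatives decay. The link between the first moment of the mean curvature and the ADM center goes back to Corvino-Schoen \cite{CoS} and Huang \cite{Hua09}, and the integration by parts in Lemma~\ref{moment} has a counterpart in \cite{Ner13}. What we add is that Ye's equation can be solved in one step with only two derivatives of the metric, and that its time derivative contains the whole evolution law. Apart from textbook elliptic theory, we quote only Metzger's existence and uniqueness theorem. It serves solely to identify our spheres with the leaves of the CMC foliation.

\section*{Structure of the paper}
Section~\ref{notation} contains the assumptions and conventions. In Section~\ref{leaves}, we construct the leaves and show that they are almost concentric. The evolution law is proven in Section~\ref{evo}, and the two centers are compared in Section~\ref{compare}. Section~\ref{examples} shows that our changes to the statements of \cite{Ner13} are necessary.

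\section{Assumptions and notation}\label{notation}

Fix $m>0$ and $\ve>0$. All data are smooth, and we work in a chart at infinity which covers $\{r\ge c\}\subset\R^3$, where $r=|x|$. We denote the Euclidean metric by $e$, the coordinate vector fields by $e_i$, and the coordinate spheres by $S_\sigma=\{r=\sigma\}$. We write $f=O_k(r^{-p})$ if $|\partial^\gamma f|\le c\,r^{-p-|\gamma|}$ for $|\gamma|\le k$. The Schwarzschild metric is $g_S=(1+\frac m{2r})^4e$. Of its lapse $\alpha_S$, we only use that $\alpha_S-1=O_1(r^{-1})$.

\begin{definition}[Asymptotically Schwarzschildean data]\label{data}
A Riemannian three-manifold $(M,g)$ is \emph{asymptotically Schwarzschildean} if
\[
 g-g_S=O_2(r^{-1-\ve}).
\]
An initial data set with lapse $(M,g,K,\alpha)$ is \emph{asymptotically Schwarzschildean} if, in addition, for some $\delta\in(0,1+\ve)$,
\[
 K=O_1(r^{-1-\delta}),\qquad \alpha-\alpha_S=O_1(r^{-1-\ve+\delta}).
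\]
An \emph{asymptotically Schwarzschildean temporal foliation} is a spacetime with metric $\widehat g=-\alpha^2\mathrm dt^2+g_t$ whose slices are such data sets, where $K$ is defined by $\partial_tg=2\alpha K$. The constants $c$ and $\delta$ may depend on $t$.
\end{definition}

Unless stated otherwise, the constants $C$ and $\sigma_0$, and those in $O(\cdot)$, depend only on $m$, $\ve$, and $c$. They may increase from line to line, and we always assume $\sigma>\sigma_0$. We abbreviate
\[
 \eta:=\sigma^{-\ve}+\sigma^{-1},\qquad H_\sigma:=\frac2\sigma-\frac{4m}{\sigma^2}.
\]

A closed surface $\Sigma$ has outer unit normal $\nu$, measure $\mathrm d\mu$, second fundamental form $A=\nabla\nu$, and mean curvature $H=\tr A$, all with respect to $g$. Thus, large spheres have $H>0$; the sign in \cite{Ner13} is the opposite one. We put $\nu_i=g(\nu,e_i)$. The \emph{Euclidean center} of $\Sigma$ is the mean value of $x$ with respect to the Euclidean surface measure. For a symmetric two-tensor $k$, we denote by $k_\nu$ the restriction of $k(\nu,\cdot)$ to $\Sigma$ and set
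\[
 J_k:=\Div k-\mathrm d\tr k .
\]
By the Codazzi equation, $J:=J_K$ is the \emph{momentum density} $\widehat{\Ric}(n,\cdot)$ of a slice with future unit normal $n$.

We recall a standard formula, with its proof in order to fix the signs.

\begin{lemma}[Variation of the mean curvature]\label{variation}
If $\Sigma$ is fixed and $g$ varies with velocity $2k$, then $H$ varies with velocity
\begin{equation}\label{Hprime}
 H'[k]=-J_k(\nu)-\Div_\Sigma k_\nu-\langle A,k\rangle .
\end{equation}
In particular, $H'[fg]=2\partial_\nu f-Hf$.
\end{lemma}

\begin{proof}
In coordinates on $\Sigma$, we have $A_{ab}=-\nu^\flat(\nabla_a\partial_b)$. The conormal $\nu^\flat$ varies by $k_{\nu\nu}\nu^\flat$, and the connection by $\nabla_ak_{bc}+\nabla_bk_{ac}-\nabla_ck_{ab}$. Summing over an orthonormal frame of $\Sigma$, we get
\[
 H'[k]=Hk_{\nu\nu}-2\nabla_ak_{a\nu}+\nabla_\nu k_{aa}-2\langle A,k\rangle .
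\]
Now use $J_k(\nu)=\nabla_ak_{a\nu}-\nabla_\nu k_{aa}$ and $\Div_\Sigma k_\nu=\nabla_ak_{a\nu}+\langle A,k\rangle-Hk_{\nu\nu}$.
\end{proof}

\section{The CMC leaves as almost concentric graphs}\label{leaves}

Let $(M,g)$ be asymptotically Schwarzschildean. As in \cite{Ner13}, the CMC foliation is the one given by the following theorem.

\begin{theorem}[Special case of {\cite[Thm.~1.1]{Met}}]\label{metzger}
A neighborhood of infinity is foliated by spheres $\Sigma_\sigma$, $\sigma>\sigma_0$, with mean curvature $H_\sigma$. If a sphere in $\{\sigma/2\le r\le2\sigma\}$ encloses $S_{\sigma/2}$ and satisfies $H=H_\sigma$ and $|A|^2\le4\det A$, then it equals $\Sigma_\sigma$.
\end{theorem}

Let $\omega$ be the position vector of the unit sphere $\Sph$, with measure $\mathrm d\omega$ and Laplacian $\Delta$. Consider the Banach space
\[
 \mathcal X:=\R^3\times\Big\{v\in W^{2,4}(\Sph)\;\Big|\;\int v\,\omega\dd\omega=0\Big\}
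\]
with norm $|\xi|+\|v\|$, where $\|v\|$ is the $W^{2,4}$-norm. Recall that $W^{2,4}(\Sph)\subset C^{1,1/2}(\Sph)$. Let $B_\rho\subset\mathcal X$ be the closed ball of radius $\rho$ about $0$. For $(\xi,v)\in B_{1/4}$, let $\Sigma(\xi,v)$ be the surface parametrized by
\[
 \omega\mapsto\sigma\xi+(\sigma+v(\omega))\,\omega .
\]
It lies in $\{\sigma/2\le r\le2\sigma\}$, and we regard functions on it as functions on $\Sph$. Define
\[
 \Phi(\xi,v):=\sigma^2\big(H(\Sigma(\xi,v))-H_\sigma\big),\qquad
 T(\xi,v):=6m\,\xi\cdot\omega-(\Delta+2)v .
\]
The kernel of $\Delta+2$ is spanned by the functions $\omega_i$. Hence $T:\mathcal X\to L^4(\Sph)$ is an isomorphism, and
\begin{equation}\label{Tmoment}
 \int\omega\,T(\xi,v)\dd\omega=8\pi m\,\xi .
\end{equation}

\begin{lemma}[Expansion of the mean curvature]\label{expansion}
The map $R:=\Phi-T:B_{1/4}\to L^4(\Sph)$ is smooth. It satisfies $\|R(0)\|_{L^4}\le C\eta$ and
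\begin{equation}\label{DR}
 \|DR_{(\xi,v)}(\xi',v')\|_{L^4}\le\big(C_m|\xi|+C\eta\big)|\xi'|+C\sigma^{-1}\|v'\|,
\end{equation}
where $C_m$ depends only on $m$.
\end{lemma}

\begin{proof}
Put $s=1/\sigma$ and rescale by $s$. The surface becomes $X=\xi+(1+sv)\,\omega$ and its mean curvature becomes $\sigma H$. The metric becomes $e+sh$ with $h(x)=\sigma(g(\sigma x)-e)$, and on $\{1/2\le|x|\le2\}$ we have
\begin{equation}\label{h0}
 \|h-h_0\|_{C^2}\le C\eta,\qquad h_0:=\frac{2m}{|x|}\,e .
\end{equation}
The mean curvature at a point is a smooth function of the first two derivatives of the parametrization and of the one-jet of the metric, and it is affine in the second derivatives. Thus,
\[
 \sigma H=G(\omega,sy),\qquad y:=\big(v,\nabla v,\nabla^2v,h(X),\partial h(X)\big),
\]
for a universal smooth function $G$ which is affine in the entry $\nabla^2v$ and has $G(\omega,0)=2$. Taylor's formula in $s$ gives
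\begin{equation}\label{taylor}
 \Phi=-(\Delta+2)v+4m+\ell\big(\omega,h(X),\partial h(X)\big)+s\,Q(s,\omega,y).
\end{equation}
Here, $\ell$ is linear in $(h,\partial h)$, and $Q$ is smooth and affine in $\nabla^2v$. All entries of $y$ other than $\nabla^2v$ are bounded in $L^\infty$, and so are their derivatives with respect to $(\xi,v)$, because $h$ is bounded in $C^2$. It follows that $\Phi$ is smooth, and that $Q$ and its derivative with respect to $(\xi,v)$ are bounded in $L^4$.

By Lemma~\ref{variation}, $\ell=2\,\omega\cdot\partial f-2f$ if $h=2fe$. Hence the contribution of $h_0$ to \eqref{taylor} is $\lambda(\omega,X)$, where
\[
 \lambda(\omega,x):=-\frac{2m\,\omega\cdot x}{|x|^3}-\frac{2m}{|x|},\qquad
 \lambda(\omega,\omega)=-4m,\qquad \partial_x\lambda(\omega,\omega)=6m\,\omega .
\]
We conclude that
\[
 R=\big(\lambda(\omega,X)+4m-6m\,\xi\cdot\omega\big)+\ell\big(\omega,(h-h_0)(X),\partial(h-h_0)(X)\big)+sQ .
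\]
The first term vanishes at $(\xi,v)=0$, and its $\xi$-derivative is bounded by $C_m|X-\omega|\le C_m|\xi|+Cs$. The second term and its $\xi$-derivative are $O(\eta)$ by \eqref{h0}. Both terms depend on $v$ only through $X$, so their $v$-derivatives are $O(s)$. Together with the bounds on $Q$, this proves the claim.
\end{proof}

\begin{proposition}[Position and shape of the leaves]\label{graph}
There is a radius $\rho\in(0,1/4]$, depending only on $m$, such that $\Phi$ has exactly one zero $(\xi,v)$ in $B_\rho$. It satisfies
\begin{equation}\label{small}
 |\xi|+\|v\|\le C\eta,\qquad \|(D\Phi_{(\xi,v)})^{-1}\|\le C,
\end{equation}
and $\Sigma(\xi,v)=\Sigma_\sigma$. On $\Sigma_\sigma$, as well as on $S_\sigma=\Sigma(0,0)$, we have
\begin{equation}\label{round}
\begin{aligned}
 \nu&=\omega+O(\sigma^{-1}), & \sigma\nabla^\Sigma\omega_i&=e_i-\nu_i\nu+O(\sigma^{-1}),\\
 \sigma A&=g|_\Sigma+O(\sigma^{-1}),\qquad & \mathrm d\mu&=\sigma^2\big(1+O(\sigma^{-1})\big)\dd\omega .
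\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Choose $\rho$ with $C_m\rho\,\|T^{-1}\|\le1/4$. By Lemma~\ref{expansion}, for large $\sigma$ the map $-T^{-1}R$ has derivative of norm at most $1/2$ on $B_\rho$ and moves the origin by at most $C\eta<\rho/2$. It is thus a contraction of $B_\rho$. Its fixed point is the unique zero of $\Phi=T+R$, and \eqref{small} follows.

By \eqref{taylor}, the equation $\Phi=0$ can be read as a uniformly elliptic linear equation for $v$ whose coefficients and right-hand side are bounded in $C^{0,1/2}$. Schauder theory \cite[Thms.~6.2 and~9.19]{GT} shows that $v$ is smooth and $\|v\|_{C^2}\le C$. So the rescaled surface is $O(\sigma^{-1})$-close in $C^2$ to a unit sphere, while the rescaled metric is $O(\sigma^{-1})$-close in $C^1$ to $e$. This gives \eqref{round}. In particular, $|A|^2\le4\det A$, and Theorem~\ref{metzger} identifies the surface as $\Sigma_\sigma$.
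\end{proof}

We record two consequences. First, by \eqref{Tmoment}, \eqref{DR}, and \eqref{small}, at every point of the segment from $0$ to $(\xi,v)$ we have
\begin{equation}\label{key}
 \Big|\int\omega\,D\Phi(\xi',v')\dd\omega-8\pi m\,\xi'\Big|\le C\eta\,|\xi'|+C\sigma^{-1}\|v'\| .
\end{equation}
Second, let $\zeta(u)$ be the Euclidean center of the surface $(1+u)\,\omega$. This is a smooth function of $u$ near $0\in C^1(\Sph)$, and $\zeta(0)=0$. The Euclidean center of $\Sigma_\sigma$ is therefore
\begin{equation}\label{z}
 z_\sigma=\sigma\xi+\sigma\zeta(v/\sigma)=\sigma\xi+O(\|v\|).
\end{equation}

\section{The evolution of the leaves and of their centers}\label{evo}

For a surface $\Sigma=\Sigma(\xi,v)$ and a symmetric two-tensor $k$, define $\mathcal P(\Sigma,k)\in\R^3$ by
\begin{equation}\label{P}
 \mathcal P_i(\Sigma,k):=\frac1{8\pi}\int_\Sigma\Big((\tr k)\,\nu_i-k(\nu,e_i)+\sigma\,J_k(\nu)\,\nu_i\Big)\dd\mu .
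\end{equation}
The vector $P_\sigma:=\mathcal P(\Sigma_\sigma,K)$ is the quasi-local momentum of \cite{Ner13}.

\begin{theorem}[Evolution of the leaves]\label{evolution}
At every time of an asymptotically Schwarzschildean temporal foliation, the Euclidean centers of the leaves $\Sigma_\sigma$ with $\sigma>\sigma_0$ satisfy
\[
 \Big|\partial_tz_\sigma-\frac{P_\sigma}m\Big|\le E_\sigma:=C\big(\sigma^{-\min\{\ve,\delta\}}+\sigma^{-\ve}|P_\sigma|\big).
\]
If $\max\{\ve,\delta\}\ge1$, then $E_\sigma\le C\sigma^{-\min\{\ve,\delta\}}$.
\end{theorem}

\begin{remark}[Signs]
With our convention $\partial_tg=2\alpha K$ and $J=\widehat{\Ric}(n,\cdot)$, the integrand of $P_\sigma$ is literally that of \cite[Thm.~4.1]{Ner13}. Under the convention $\partial_tg=-2\alpha K$ printed in \cite[Def.~2.5]{Ner13}, its first two terms have to change sign. Example~\ref{sharp} provides an independent check.
\end{remark}

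The ADM momentum $P$ is the limit of the first two terms of \eqref{P}, evaluated for $K$ on the spheres $S_\sigma$. To compare it with $P_\sigma$, we put
\[
 j(\sigma):=\int_{\{r\ge\sigma/2\}}|J|\dd x+\sigma^3\sup_{\{r\ge\sigma/2\}}|J| .
\]
This tends to zero if and only if $J$ is integrable and $r^3|J|\to0$.

\begin{corollary}[Evolution of the center of mass]\label{center}
If $J$ is integrable, then $P$ exists and, with $C$ depending also on $\delta$,
\[
 \Big|\partial_tz_\sigma-\frac Pm\Big|\le C\big((1+|P|)\,\sigma^{-\min\{\ve,\delta\}}+j(\sigma)\big).
\]
Suppose that $c$, $\delta$, and the convergence $j(\sigma)\to0$ are locally uniform on an interval of times. If $z_{\mathrm{CMC}}:=\lim_{\sigma\to\infty}z_\sigma$ exists at one of these times, then it exists at all of them, and $\partial_tz_{\mathrm{CMC}}=P/m$.
\end{corollary}

For a single data set, the motion of a leaf is described by a normal speed $w$. It is determined by the stability operator $L=\Delta_\Sigma+|A|^2+\Ric(\nu,\nu)$ through the equation
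\begin{equation}\label{lapse}
 Lw=H'[\alpha K].
\end{equation}
By Lemma~\ref{variation}, the right-hand side equals
\[
 -\alpha\big(J(\nu)+\Div_\Sigma K_\nu+\langle A,K\rangle\big)+\partial_\nu\alpha\,\tr_\Sigma K-2K(\nu,\nabla^\Sigma\alpha).
\]
So \eqref{lapse} is the equation of \cite[Thm.~4.6]{Ner13}, where $A$ and $K$ have the opposite signs.

\begin{theorem}[Instantaneous evolution]\label{instant}
Let $(M,g,K,\alpha)$ be asymptotically Schwarzschildean and $\sigma>\sigma_0$. Then \eqref{lapse} has a unique solution $w$ on $\Sigma_\sigma$. With $E_\sigma$ as in Theorem~\ref{evolution},
\[
 \Big|3\fint_{\Sigma_\sigma}\nu_i\,w\dd\mu-\frac{(P_\sigma)_i}m\Big|\le E_\sigma,
 \qquad
 \sup_{\Sigma_\sigma}\Big|w-\frac{P_\sigma\cdot\nu}m\Big|\le E_\sigma .
\]
\end{theorem}

The second inequality says that the leaf moves by a translation, up to the error $E_\sigma$. For the proofs, we need one integration by parts.

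\begin{lemma}[First moment of the variation]\label{moment}
Let $\Sigma$ be $\Sigma_\sigma$ or $S_\sigma$, and let $|k|+\sigma|\partial k|\le\kappa$ along $\Sigma$. Then $|H'[k]|\le C\kappa/\sigma$, $|\mathcal P(\Sigma,k)|\le C\sigma^2\kappa$, and
\[
 \sigma^3\int\omega\,H'[k]\dd\omega=-8\pi\,\mathcal P(\Sigma,k)+O(\sigma\kappa).
\]
\end{lemma}

\begin{proof}
The two bounds follow from \eqref{Hprime}, \eqref{P}, and \eqref{round}. Using \eqref{round} and the divergence theorem on $\Sigma$, we obtain, up to errors $O(\sigma\kappa)$,
\begin{align*}
 \sigma^3\int\omega_iH'[k]\dd\omega
 &\approx\sigma\int_\Sigma\omega_iH'[k]\dd\mu\\
 &=\int_\Sigma\Big(-\sigma J_k(\nu)\,\omega_i+k(\nu,\sigma\nabla^\Sigma\omega_i)-\langle\sigma A,k\rangle\,\omega_i\Big)\dd\mu\\
 &\approx\int_\Sigma\Big(-\sigma J_k(\nu)\,\nu_i+k(\nu,e_i)-(k_{\nu\nu}+\tr_\Sigma k)\,\nu_i\Big)\dd\mu .
\end{align*}
The last integral is $-8\pi\,\mathcal P_i(\Sigma,k)$.
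\end{proof}

\begin{proof}[Proof of Theorems~\ref{evolution} and~\ref{instant}]
Let $\Sigma_\sigma=\Sigma(\xi,v)$, and let $(\dot\xi,\dot v)\in\mathcal X$ be the solution of
\begin{equation}\label{linear}
 D\Phi_{(\xi,v)}(\dot\xi,\dot v)=-\sigma^2H'[\alpha K].
\end{equation}
By Definition~\ref{data}, Lemma~\ref{moment} applies to $\alpha K$ with $\kappa=C\sigma^{-1-\delta}$ and to $(\alpha-1)K$ with $\kappa=C\sigma^{-2-\min\{\ve,\delta\}}$. Together with \eqref{small}, it gives
\begin{equation}\label{rough}
 |\dot\xi|+\|\dot v\|\le C\sigma^{-\delta},\qquad
 \sigma^3\int\omega\,H'[\alpha K]\dd\omega=-8\pi P_\sigma+O(\sigma^{-\min\{\ve,\delta\}}).
\end{equation}
Now integrate \eqref{linear} against $\sigma\omega$. By \eqref{key} and \eqref{rough},
\[
 |m\sigma\dot\xi-P_\sigma|
 \le C\big(\sigma^{-\min\{\ve,\delta\}}+\eta\,|\sigma\dot\xi|+\|\dot v\|\big)
 \le C\big(\sigma^{-\min\{\ve,\delta\}}+\sigma^{-\ve}|\sigma\dot\xi|\big).
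\]
We insert $|\sigma\dot\xi|\le|\sigma\dot\xi-P_\sigma/m|+|P_\sigma|/m$ and absorb the first summand. This yields
\begin{equation}\label{velocity}
 \Big|\sigma\dot\xi-\frac{P_\sigma}m\Big|\le E_\sigma .
\end{equation}
Moreover, $|P_\sigma|\le C\sigma^{1-\delta}$, so $\sigma^{-\ve}|P_\sigma|\le C\sigma^{1-\max\{\ve,\delta\}}\sigma^{-\min\{\ve,\delta\}}$. This proves the last assertion of Theorem~\ref{evolution}. It remains to interpret $\sigma\dot\xi$.

In a temporal foliation, $\Phi$ involves the metric only on a compact annulus. It is thus smooth in $(t,\xi,v)$, with $\partial_t\Phi=\sigma^2H'[\alpha K]$. By the implicit function theorem, its zero continues to a smooth curve of zeros in $B_\rho$ with velocity $(\dot\xi,\dot v)$. As $\rho$ does not depend on $c$, this curve describes the leaf at every nearby time at which $\sigma>\sigma_0$. Differentiating the first identity in \eqref{z}, we get
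\[
 \partial_tz_\sigma=\sigma\dot\xi+O(\|\dot v\|)=\sigma\dot\xi+O(\sigma^{-\delta}),
\]
and Theorem~\ref{evolution} follows from \eqref{velocity}.

For a single data set, recall that $H$ is constant on $\Sigma_\sigma$. Tangential displacements therefore do not change it, and
\[
 D\Phi_{(\xi,v)}(\xi',v')=-\sigma^2L\big(g(\sigma\xi'+v'\omega,\nu)\big).
\]
So $L:W^{2,4}\to L^4$ is surjective and, being symmetric, also injective. The solution of \eqref{lapse} is
\[
 w=g(\sigma\dot\xi+\dot v\,\omega,\nu)=\sigma\dot\xi\cdot\omega+O(\sigma^{-\delta}),
\]
by \eqref{round} and \eqref{rough}. Since $3\fint\omega_i\omega_j\dd\omega=\delta_{ij}$, Theorem~\ref{instant} follows from \eqref{round} and \eqref{velocity}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{center}]
The one-form $(\tr K)\,g(e_i,\cdot)-K(e_i,\cdot)$ has divergence $-J(e_i)+O(r^{-3-\delta})$. By the divergence theorem outside $\Sigma_\sigma$, the limit $P$ exists and $|P_\sigma-P|\le C(\sigma^{-\delta}+j(\sigma))$. Theorem~\ref{evolution} now gives the inequality. Under the additional assumptions, $P$ is locally bounded in time, so $\partial_tz_\sigma\to P/m$ locally uniformly. Integrating in time proves the rest.
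\end{proof}

\section{Comparing the coordinate CMC and ADM centers of mass}\label{compare}

The coordinate ADM center of mass is $z_{\mathrm{ADM}}:=\lim_{\sigma\to\infty}Z(\sigma)$, where
\[
 Z_i(\sigma):=\frac{\sigma^2}{16\pi m}\int_{S_\sigma}\Big(x_i\,(\partial_jg_{jl}-\partial_lg_{jj})\,\omega_l-g_{ij}\,\omega_j+g_{jj}\,\omega_i\Big)\dd\omega
\]
and repeated indices are summed.

\begin{proposition}[The center of a leaf]\label{position}
If $(M,g)$ is asymptotically Schwarzschildean and $\sigma>\sigma_0$, then
\[
 |z_\sigma-Z(\sigma)|\le C\eta\,\big(1+\min\{|z_\sigma|,|Z(\sigma)|\}\big).
\]
\end{proposition}

\begin{proof}
Put $k=\frac12(g-g_S)$ and $g_\tau=g_S+2\tau k$. The sphere $S_\sigma$ has constant mean curvature with respect to $g_S$. Applying Lemma~\ref{moment} to each $g_\tau$, with $\kappa=C\sigma^{-1-\ve}$, we get
\[
 \sigma\int\omega\,\Phi(0)\dd\omega
 =\int_0^1\sigma^3\int\omega\,H'_{g_\tau}[k]\dd\omega\dd\tau
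 =-8\pi\int_0^1\mathcal P_{g_\tau}(S_\sigma,k)\dd\tau+O(\sigma^{-\ve}).
\]
Replacing $g_\tau$ by $e$ in \eqref{P} costs another $O(\sigma^{-\ve})$. Furthermore, $\mathcal P_e(S_\sigma,k)=mZ(\sigma)$, since $g_S$ does not contribute to $Z$ by parity. On the other hand, integrating \eqref{key} along the segment from $0$ to the zero $(\xi,v)$ of $\Phi$ gives
\[
 \Big|\int\omega\,\Phi(0)\dd\omega+8\pi m\,\xi\Big|\le C\eta\,|\xi|+C\sigma^{-1}\|v\| .
\]
With \eqref{small} and \eqref{z}, we conclude that $|z_\sigma-Z(\sigma)|\le C\eta\,(1+|z_\sigma|)$. As $C\eta\le1/2$ for large $\sigma$, we may replace $|z_\sigma|$ by $|Z(\sigma)|$ on the right.
\end{proof}

Since $\eta\to0$, this implies the second main result of \cite{Ner13}.

\begin{corollary}[Equality of the centers]\label{equal}
On an asymptotically Schwarzschildean manifold, $z_{\mathrm{CMC}}$ exists if and only if $z_{\mathrm{ADM}}$ exists, and then the two are equal. In particular, the conclusion of Corollary~\ref{center} on $z_{\mathrm{CMC}}$ also holds for $z_{\mathrm{ADM}}$.
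\end{corollary}

\section{Sharpness of the results}\label{examples}

In both examples, $\alpha=\alpha_S$, $\sigma_j=10^j$ for $j\ge1$, and $r$ is large. As in \cite{Ner13}, no energy condition is imposed.

\begin{example}[The last term in \eqref{main} is necessary]\label{sharp}
Let $\ve,\delta\in(0,1)$. Let $\chi$ be a smooth function which is supported in $[1/3,3]$ and equals $1$ on $[1/2,2]$. Put
\begin{gather*}
 U(r)=\Big(1+\frac m{2r}\Big)^4+r^{-1-\ve},\qquad
 b_j(t)=\sigma_j^{1-\ve}\sin\big(\sigma_j^{\ve-\delta}t\big),\\
 b(t,r)=\sum_j\chi(r/\sigma_j)\,b_j(t),\qquad
 g_t=U\big(|x-b(t,r)\,e_1|\big)\,e .
\end{gather*}
Then $b=O_2(r^{1-\ve})$ and $\partial_tb=O_1(r^{1-\delta})$, so Definition~\ref{data} is satisfied uniformly in $t$.

Let $\sigma=\sigma_j$. On $\{\sigma/2\le r\le2\sigma\}$, the metric $g_t$ is the translate of the rotationally symmetric metric $g_0$ by $b_j(t)\,e_1$. By uniqueness, the leaf at time $0$ is a centered sphere, of radius $\sigma+O(1)$, and the leaves at nearby times are its translates. Thus, $\partial_tz_\sigma=\sigma^{1-\delta}e_1$ at $t=0$.

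Near this leaf, $K=fg$ and $J=-2\,\mathrm df$, where $f=-\sigma^{1-\delta}U'x_1/(2r\alpha U)$. Hence
\begin{align*}
 P_\sigma&=\frac1{4\pi}\int_{\Sigma_\sigma}(f-\sigma\partial_\nu f)\,\nu_1\dd\mu\;e_1\\
 &=\sigma^{1-\delta}\Big(m+\frac{(1+\ve)(3+\ve)}6\,\sigma^{-\ve}+O(\sigma^{-1})\Big)\,e_1 .
\end{align*}
So $|\partial_tz_\sigma-P_\sigma/m|$ is of exact order $\sigma^{1-\delta-\ve}$, which is the order of $\sigma^{-\ve}|P_\sigma|$. It is not $O(\sigma^{-\min\{\ve,\delta\}})$.
\end{example}

\begin{example}[The assumptions of Corollary~\ref{center}]
In \cite[Cors.~4.3 and~4.4]{Ner13}, it is only assumed that $J$ is integrable at each time. This does not suffice. Take $\psi\in C_c^\infty((-\frac12,\frac12))$ with $\psi(0)=0$ and $\psi'(0)=1$, and for $|t|<1$ put
\[
 q(r)=\sum_jj^{-2}\sigma_j^{-2}\,\psi\big(j^2(r/\sigma_j-1)\big),\qquad
 g_t=g_S+2t\,q(r)\,\frac{x_1}r\,e .
\]
Definition~\ref{data} holds uniformly in $t$ with $\ve=1/2$ and $\delta=1$, and $\int|J|\le C\sum_jj^{-2}<\infty$. However,
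\[
 Z(\sigma)=\frac{t\sigma^2}{3m}\big(q(\sigma)-\sigma q'(\sigma)\big)\,e_1
\]
equals $-\frac t{3m}e_1$ at $\sigma_j$ and $0$ at $2\sigma_j$. By Corollary~\ref{equal}, $z_{\mathrm{CMC}}$ exists at $t=0$ and at no other time.

Some uniformity in time is needed as well. In Example~\ref{sharp}, take instead $b_j(t)=\beta(jt)$, where $\beta$ is smooth, vanishes on $(-\infty,1]$, and equals $1$ on $[2,\infty)$. At each time, $K$ then vanishes near infinity, so $P=0$. Yet $z_{\mathrm{CMC}}=0$ for $t\le0$, while $z_{\sigma_j}\to e_1$ for every $t>0$.
\end{example}

\end{document}
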